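\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\id{\operatorname{id}}
\newcommand\colim{\operatorname{colim}}
\newcommand\Met{\mathbf{Met}}
\newcommand\Ban{\mathbf{Ban}}
\newcommand\eps{\varepsilon}
\newcommand\N{\mathbb N}
\newcommand\ca{\mathcal A}
\newcommand\ce{\mathcal E}
\newcommand\ck{\mathcal K}
\newcommand\cl{\mathcal L}
\newcommand\cs{\mathcal S}


\begin{document}
\title{Approximate injectivity for all regular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For uncountable regular $\lambda$, Rosick\'y and Tholen described the approximate $\lambda$-injectivity classes of a metric-enriched category as the classes closed under products, $\lambda$-directed colimits and suitably pure subobjects. We describe the classes with such closure properties for every regular $\lambda$, including $\aleph_0$: they are given by numerical bounds on the failure of injectivity. These bounds can be taken to be zero under a condition which covers the known case, and which cannot be omitted. In particular, a class of Banach spaces is closed under products, directed colimits and ideals exactly when it is given by approximate injectivity to operators between finite-dimensional spaces. We also settle the problem of Rosick\'y and Tholen on $\eps$-injectivity for a fixed $\eps$. The answer is negative for metric spaces and positive for Banach spaces, and the error $2\eps$ in their sufficient condition is optimal.
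\end{abstract}

\maketitle

\section{Introduction}
An object $K$ is \emph{injective} to $g:A\to B$ when each morphism $A\to K$ extends along $g$. In a locally $\lambda$-presentable category, the classes defined by injectivity to morphisms between $\lambda$-presentable objects, called \emph{$\lambda$-injectivity classes}, are exactly those closed under products, $\lambda$-directed colimits and $\lambda$-pure subobjects \cite[2.2]{RAB} (see \cite{H} for another proof). This holds for every regular cardinal $\lambda$, and for $\lambda=\aleph_0$ it describes the definable classes of module theory \cite{P}. When hom-sets carry metrics, one may be content with extensions up to an error $\eps$, or up to arbitrarily small errors. This leads to \emph{$\eps$-injectivity} and to \emph{approximate injectivity}. Rosick\'y and Tholen \cite[5.5]{RT} proved the approximate version of the above theorem for uncountable $\lambda$. For a fixed $\eps$ they found necessary closure conditions and sufficient ones, and they asked whether the necessary ones are sufficient \cite[4.10]{RT}.

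The theory was continued in \cite{AR2}, and the characterization was extended to other bases of enrichment in \cite[5.5]{RTe}. There the base has to be locally $\lambda$-presentable, so that for metric spaces $\lambda$ remains uncountable. For $\lambda=\aleph_0$, the closest work we know is Rosick\'y's paper \cite{R} on the category $\Ban$ of Banach spaces and linear maps of norm at most $1$. It shows that finite-dimensional spaces are finitely presentable in an enriched sense, that the associated pure subobjects are the ideals, and that classes given by approximate injectivity to maps between finite-dimensional spaces are closed under products, directed colimits and ideals \cite[6.4]{R}. The characterization obtained in \cite[6.7]{R}, however, needs separable codomains and a stronger notion of purity. Our purpose is to treat all regular cardinals at once, and to settle the question about a fixed $\eps$.

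We fix some conventions. $\Met_\infty$ is the category of metric spaces, with $\infty$ admitted as a distance, and non-expansive maps. A $\Met_\infty$-\emph{enriched category} $\ck$ has such metrics on its hom-sets, with $d(gf,g'f')\le d(g,g')+d(f,f')$. We write $f\sim_\eps f'$ for $d(f,f')\le\eps$. Colimits are taken in the underlying ordinary category $\ck_0$. Products are always conical, which means that $d(u,v)=\sup_i d(p_iu,p_iv)$ for their projections $p_i$. A morphism $u:A\to K$ \emph{$\eps$-factorizes} through $g:A\to B$ if $tg\sim_\eps u$ for some $t:B\to K$. If every $u:A\to K$ does so, $K$ is \emph{$\eps$-injective} to $g$, and if this holds for all $\eps>0$, then $K$ is \emph{approximately injective} to $g$. A class $\cl$ is \emph{closed under} morphisms of some kind if $K\in\cl$ whenever there is such a morphism $K\to L$ with $L\in\cl$. Numbers of cited results refer to the arXiv versions where these are listed.

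Sections 2 and 3 prepare the notions of presentability and purity. In Section 4 we determine the classes closed under products, $\lambda$-directed colimits and $\lambda$-$\eps$-pure morphisms (Theorem \ref{span}). We then answer \cite[4.10]{RT} negatively in $\Met_\infty$ (Theorem \ref{negative}) and positively in $\Ban$ (Theorem \ref{positive}), and we show that the constant in \cite[4.8]{RT} is optimal. Section 5 contains the main result (Theorem \ref{main}). Its first part holds for every regular $\lambda$ and needs no colimits beyond $\lambda$-directed ones. Its second part extends \cite[5.5]{RT} under a condition that we call tightness. The final section gives the finite-dimensional characterization in $\Ban$ (Theorem \ref{banach}) and shows that tightness cannot be omitted, even in a locally presentable category (Theorem \ref{nontight}).

\section{Approximate presentability}
From now on, $\lambda$ is a regular cardinal and $\ck$ is a $\Met_\infty$-enriched category with products and $\lambda$-directed colimits. The connecting morphisms of a $\lambda$-directed colimit $(k_i:K_i\to K)_{i\in I}$ are denoted by $k_{ij}$.

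\begin{defi}\label{pres}
An object $A$ is \emph{approximately $\lambda$-presentable} if, for every $\lambda$-directed colimit $(k_i:K_i\to K)_{i\in I}$,
\begin{enumerate}
\item[(P1)] given $u:A\to K$ and $\eta>0$, there are $i$ and $u':A\to K_i$ with $k_iu'\sim_\eta u$;
\item[(P2)] $d(k_iu,k_iu')=\inf_{j\ge i}d(k_{ij}u,k_{ij}u')$ for all $u,u':A\to K_i$.
\end{enumerate}
It is \emph{$\lambda$-presentable} if (P1) also holds for $\eta=0$.

A \emph{$\lambda$-base} of $\ck$ is a set $\ca$ of approximately $\lambda$-presentable objects such that each object of $\ck$ is a $\lambda$-directed colimit of objects of $\ca$. The base is \emph{strict} if its objects are $\lambda$-presentable.
\end{defi}

\begin{rem}\label{bases}
(1) By the description of directed colimits in $\Met_\infty$ (see \cite[Section 2]{AR2}), $A$ is $\lambda$-presentable exactly when $\ck(A,-):\ck\to\Met_\infty$ preserves $\lambda$-directed colimits. This is the notion used in \cite{RT}. For complete hom-spaces, approximate presentability is the corresponding notion over complete metric spaces, used in \cite{R}.

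(2) If $\lambda$ is uncountable, the infimum in (P2) is attained, since countably many indices have an upper bound.

(3) In \cite[4.8, 4.10, 5.5]{RT} it is assumed that $\lambda$ is uncountable, that $\ck_0$ is locally $\lambda$-presentable, and that its $\lambda$-presentable objects are $\lambda$-presentable in $\ck$. Representatives of these objects then form a strict $\lambda$-base. Examples are the spaces of cardinality $<\lambda$ in $\Met_\infty$ and the spaces of density $<\lambda$ in $\Ban$ (see \cite[Section 1]{RT}).
\end{rem}

We fix a $\lambda$-base $\ca$ and regard it as a full subcategory. All notions of purity and of injectivity class below refer to $\ca$.

\begin{defi}
For $u:A\to K$ and $g:A\to B$, and for a class $\cs$ of objects, put
\[
\delta(u,g)=\inf_{t:B\to K}d(tg,u),\qquad
\Delta(K,g)=\sup_{u:A\to K}\delta(u,g),\qquad
\Delta(\cs,g)=\sup_{K\in\cs}\Delta(K,g),
\]
where $\inf\emptyset=\infty$ and $\sup\emptyset=0$.
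\end{defi}

Thus $K$ is approximately injective to $g$ if and only if $\Delta(K,g)=0$.

\begin{lemma}\label{ineq}
Whenever the terms are defined, one has
\begin{enumerate}
\item $\delta(pu,g)\le\delta(u,g)$;
\item $\delta(u,g)\le d(u,u')+\delta(u',g)$;
\item $\delta(ua,g)\le\delta(u,f)+\delta(fa,g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two are clear, and (3) follows from $d(thg,ua)\le d(tf,u)+d(hg,fa)$.
\end{proof}

\begin{lemma}\label{descent}
Let $(k_i:K_i\to K)_{i\in I}$ be a $\lambda$-directed colimit, $g:A\to B$ a morphism of $\ca$, and $u:A\to K_i$. Then
\[
\delta(k_iu,g)=\inf_{j\ge i}\delta(k_{ij}u,g).
\]
If $\ca$ is strict, $\lambda$ is uncountable and $k_iu$ $\eps$-factorizes through $g$, then so does some $k_{ij}u$.
\end{lemma}
\begin{proof}
Lemma \ref{ineq}(1) gives ``$\le$''. Suppose that $d(vg,k_iu)<\eps$. By (P1) for $B$, there are $j\ge i$ and $v':B\to K_j$ with $d(k_jv'g,k_jk_{ij}u)<\eps$. By (P2) for $A$, we can enlarge $j$ so that $d(v'g,k_{ij}u)<\eps$. For the last assertion, start from $vg\sim_\eps k_iu$, choose $v'$ with $k_jv'=v$, and use Remark \ref{bases}(2).
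\end{proof}

\begin{lemma}\label{approx}
Let $a:A\to C$ and $g:A\to B$ be morphisms of $\ca$, let $w:C\to L$ satisfy $\delta(wa,g)<\eps$, and let $\eta>0$. Then there is $f:C\to Q$ in $\ca$ with
\[
\delta(w,f)<\eta\quad\text{and}\quad\delta(fa,g)<\eps .
\]
If $\ca$ is strict, one can achieve $\delta(w,f)=0$.
\end{lemma}
\begin{proof}
Write $L$ as a $\lambda$-directed colimit $(q_i:Q_i\to L)$ of objects of $\ca$. By (P1), choose $f':C\to Q_i$ with $d(q_if',w)<\min\{\eta,\eps-\delta(wa,g)\}$; in the strict case, choose it with $q_if'=w$. Then $\delta(q_if'a,g)<\eps$, so Lemma \ref{descent} gives $j\geq i$ with $\delta(q_{ij}f'a,g)<\eps$. Put $f=q_{ij}f'$, and note that $\delta(w,f)\le d(q_jf,w)=d(q_if',w)$.
\end{proof}

We single out the property that the error $\eta$ can be removed when $a$ is an identity.

\begin{defi}\label{tight}
The base $\ca$ is \emph{tight} if, for every $g:A\to B$ in $\ca$, every $w:A\to L$ and every real $\eps>\delta(w,g)$, there is $f:A\to C$ in $\ca$ with $\delta(w,f)=0$ and $\delta(f,g)\le\eps$.
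\end{defi}

The \emph{$\eps$-cylinder} of $g:A\to B$ is the $\eps$-pushout of $\id_A$ and $g$ in the sense of \cite[2.2, 4.9]{RT}. It is an object $C$ with a universal pair $f:A\to C$, $h:B\to C$ such that $hg\sim_\eps f$.

\begin{propo}\label{suff}
The base $\ca$ is tight if it is strict, or if it contains $\eps$-cylinders of all its morphisms for $0<\eps<\infty$.
\end{propo}
\begin{proof}
In the first case apply Lemma \ref{approx} with $a=\id_A$. In the second, $\delta(w,g)<\eps$ gives $v$ with $vg\sim_\eps w$. So $w$ factorizes through the morphism $f$ of the $\eps$-cylinder, and $\delta(f,g)\le d(hg,f)\le\eps$.
\end{proof}

\section{Purity}
\begin{defi}\label{pure}
A morphism $p:K\to L$ is \emph{$\lambda$-$(\eps,\eps')$-pure} if, for all $g:A\to B$ in $\ca$ and $u:A\to K$ such that $pu$ $\eps$-factorizes through $g$, the morphism $u$ $\eps'$-factorizes through $g$. Following \cite{RT}, the cases $(\eps,\eps)$, $(\eps,2\eps)$ and $(0,\eps)$ are called \emph{$\lambda$-$\eps$-pure}, \emph{weakly $\lambda$-$\eps$-pure} and \emph{barely $\lambda$-$\eps$-pure}, and $p$ is \emph{weakly $\lambda$-ap-pure} if it is weakly $\lambda$-$\eps$-pure for all $\eps>0$.

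We call $p$ \emph{metrically $\lambda$-pure} if $\delta(pu,g)=\delta(u,g)$ for all $g:A\to B$ in $\ca$ and $u:A\to K$.
\end{defi}

\begin{lemma}\label{compare}
For $p:K\to L$, each of the following conditions implies the next:
\begin{enumerate}
\item[(i)] $p$ is metrically $\lambda$-pure;
\item[(ii)] $p$ is weakly $\lambda$-ap-pure;
\item[(iii)] $\delta(pu,g)=0$ implies $\delta(u,g)=0$, for all $g:A\to B$ in $\ca$ and $u:A\to K$.
\end{enumerate}
If $\ca$ is tight, they are equivalent.
\end{lemma}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. Assume (iii) and $\delta(pu,g)<\eps<\infty$. Tightness gives $f$ with $\delta(pu,f)=0$ and $\delta(f,g)\le\eps$. Then $\delta(u,f)=0$, and $\delta(u,g)\le\eps$ by Lemma \ref{ineq}(3). So $\delta(u,g)\le\delta(pu,g)$, and Lemma \ref{ineq}(1) gives equality.
\end{proof}

Condition (iii) is the purity relative to dense maps of \cite[Section 3]{RTe}.

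Our pure morphisms will come from the next construction, which takes the place of the weak reflections and transfinite chains in \cite{RAB,RT}. It adapts the familiar pure embedding of a directed colimit into a reduced product (see \cite[3.3.2]{P}).

\begin{propo}\label{reduced}
Let $(k_i:K_i\to K)_{i\in I}$ be a $\lambda$-directed colimit, and let $r_i:K_i\to L_i$ be arbitrary morphisms. There are a $\lambda$-directed colimit $M$ of products of the $L_i$ and a morphism $r:K\to M$ such that, for all $g:A\to B$ in $\ca$ and $u:A\to K_i$,
\[
\inf_{j\ge i}\delta(r_jk_{ij}u,g)\le\delta(rk_iu,g).
\]
If $\ca$ is strict, $\lambda$ is uncountable and $rk_iu$ $\eps$-factorizes through $g$, then so does some $r_jk_{ij}u$.
\end{propo}
\begin{proof}
The products $M_i=\prod_{j\ge i}L_j$ and the projections $m_{ij}:M_i\to M_j$ form a $\lambda$-directed diagram. Let $(m_i:M_i\to M)$ be its colimit. Let $s_i:K_i\to M_i$ have the components $r_jk_{ij}$. Since $m_{ij}s_i=s_jk_{ij}$, there is $r:K\to M$ with $rk_i=m_is_i$ for all $i$. Apply Lemma \ref{descent} to $s_iu:A\to M_i$. Both assertions follow, because the composite of $m_{ij}s_iu$ with the projection $M_j\to L_j$ is $r_jk_{ij}u$.
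\end{proof}

\section{$\eps$-injectivity}
In this section $\lambda$ is uncountable, $\ca$ is strict and $0<\eps<\infty$. A \emph{$\lambda$-$\eps$-injectivity class} consists of all objects $\eps$-injective to the members of some set of morphisms of $\ca$. Problem 4.10 of \cite{RT} asks whether these are the classes closed under products, $\lambda$-directed colimits and $\lambda$-$\eps$-pure morphisms. We first find out what the latter classes are.

\begin{defi}
An object $K$ is \emph{$\eps$-injective to a span} $C\xleftarrow{a}A\xrightarrow{g}B$ if $ua$ $\eps$-factorizes through $g$ for every $u:C\to K$.
\end{defi}

For $a=\id_A$ this is $\eps$-injectivity to $g$.

\begin{theo}\label{span}
A class $\cl$ is closed under products, $\lambda$-directed colimits and $\lambda$-$\eps$-pure morphisms if and only if it consists of all objects $\eps$-injective to the members of some set of spans in $\ca$.
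\end{theo}
\begin{proof}
The objects $\eps$-injective to a span $(a,g)$ are closed under products, since these are conical. They are closed under $\lambda$-directed colimits, since a morphism from $C$ to such a colimit factorizes through a term of the diagram. If $p:K\to L$ is $\lambda$-$\eps$-pure and $L$ is $\eps$-injective to $(a,g)$, then, for each $u:C\to K$, the morphism $pua$ $\eps$-factorizes through $g$, and hence so does $ua$.

Conversely, let $\cl$ have the closure properties, and let $\Sigma$ be the set of all spans in $\ca$ to which every object of $\cl$ is $\eps$-injective. Fix $C\in\ca$. For each span $C\xleftarrow{a}A\xrightarrow{g}B$ in $\ca$ outside $\Sigma$, choose a morphism $w$ from $C$ to an object of $\cl$ such that $wa$ does not $\eps$-factorize through $g$. These morphisms are the components of a morphism $r_C:C\to L_C$ into a product $L_C\in\cl$. By construction,
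\begin{equation}\label{generic}
\text{if $r_Ca$ $\eps$-factorizes through $g$, then $(a,g)\in\Sigma$.}
\end{equation}

Let $K$ be $\eps$-injective to all spans in $\Sigma$. Write it as a $\lambda$-directed colimit of objects $K_i\in\ca$, and apply Proposition \ref{reduced} to $r_i=r_{K_i}$. This gives $r:K\to M$ with $M\in\cl$. Suppose that $g:A\to B$ is in $\ca$, that $u:A\to K$, and that $ru$ $\eps$-factorizes through $g$. By strictness and Proposition \ref{reduced}, we have $u=k_ja$ for some $a:A\to K_j$ such that $r_ja$ $\eps$-factorizes through $g$. Then $(a,g)\in\Sigma$ by \eqref{generic}, and so $k_ja=u$ $\eps$-factorizes through $g$. Hence $r$ is $\lambda$-$\eps$-pure, and $K\in\cl$.
\end{proof}

The same construction gives a criterion for $\lambda$-$\eps$-injectivity classes. It uses a local form of $\eps$-purity, in which the morphisms $pu$ are replaced by morphisms chosen separately for each $u$.

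\begin{propo}\label{local}
A class $\cl$ is a $\lambda$-$\eps$-injectivity class if and only if it is closed under products and contains every $K$ with the following property: for each $u:A\to K$ with $A\in\ca$ there is $w:A\to L$ with $L\in\cl$ such that $u$ $\eps$-factorizes through every morphism of $\ca$ through which $w$ does.
\end{propo}
\begin{proof}
Such a $K$ is $\eps$-injective to every morphism of $\ca$ to which all objects of $\cl$ are, which gives necessity. Conversely, if $K$ is $\eps$-injective to all these morphisms, it has the stated property with $w=r_A$, by \eqref{generic} for $a=\id_A$. The construction of $r_A$ used only closure under products.
\end{proof}

We now show that spans define more classes than morphisms do. Let $P=\{0,1,2,3\}\subseteq\mathbb R$. Let $\cl_0$ be the class of spaces in $\Met_\infty$ in which, whenever $d(x_i,x_{i+1})\le1$ for $i=0,1,2$, some point has distance at most $1$ from both $x_0$ and $x_3$. These are the spaces $1$-injective to the span
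\[
P\longleftarrow\{0,3\}\longrightarrow 1,
\]
where $1$ is the one-point space. Clearly $P\notin\cl_0$.

\begin{lemma}\label{graph}
For every $u:A\to P$ in $\Met_\infty$ there is $w:A\to L$, with $L\in\cl_0$ having distances in $\{0,1,2\}$, such that $u$ $1$-factorizes through every $w':A\to L$ with $w'\sim_1w$.
\end{lemma}
\begin{proof}
Two vertices of a graph will be called \emph{close} if they are equal or adjacent. The vertices of the graph $G_0$ are the classes of the equivalence relation on $A$ generated by $d(x,y)<1$. Two distinct classes are adjacent if they have representatives at distance $<2$. A non-expansive map from $A$ to a space with integer distances induces a map on $G_0$, denoted by the same letter, which sends adjacent vertices to points at distance at most $1$.

Form $G_{n+1}$ from $G_n$ by adding, for each unordered pair $\{x,y\}$ at graph distance exactly $3$ in $G_n$, one new vertex joined to $x$ and $y$ only. Let $G=\bigcup_nG_n$. Each $G_n$ is an induced subgraph of $G$, and no step joins different components. Moreover:
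\begin{equation}\label{cycles}
\text{every cycle of length $3$ or $4$ in $G$ lies in $G_0$.}
\end{equation}
Otherwise such a cycle lies in some $G_{n+1}$ and passes through a vertex $m\notin G_n$. The neighbours $x,y$ of $m$ on the cycle have distance $3$ in $G_n$. They are not adjacent, and $m$ is their only common neighbour in $G_{n+1}$, which is a contradiction.

Let $L$ be the vertex set of $G$, with distance $1$ between adjacent vertices and distance $2$ between vertices that are not close. The construction gives $L\in\cl_0$, and the canonical map $w:A\to L$ is non-expansive. Let $w'\sim_1w$. Then $w'$ preserves closeness on $G_0$, and $w'(p)$ is close to $p$ for each $p\in G_0$.

\smallskip
\noindent\emph{Claim}: If $x,y\in G_0$ satisfy $u(x)=0$ and $u(y)=3$, then $w'(x)\ne w'(y)$.

\smallskip
\noindent\emph{Proof of claim}. Suppose that $w'(x)=w'(y)=m$. The distance of $x$ and $y$ in $G_0$ is at least $3$, and $m$ is close to both, so $m\notin G_0$. Thus $m$ is a common neighbour of $x$ and $y$, which therefore lie in one component of $G$, and hence of $G_0$. Take a shortest path $x=p_0,p_1,\dots,p_n=y$ in $G_0$. We show by induction that, for $1\le i\le n$, the vertex $w'(p_i)$ lies in $G_0$ and has distance at most $i-1$ from $x$ in $G_0$. For $i=n$ this contradicts $m\notin G_0$.

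By \eqref{cycles}, $m$ and $p_1$ are not close, and $p_0$ is their only common neighbour. Since $w'(p_1)$ is close to both, $w'(p_1)=p_0$. Now let the assertion hold for $q=w'(p_i)$, where $i<n$. Then $q\neq p_i$, so $q$ is adjacent to $p_i$, and $q$ is not close to $p_{i+1}$. The vertex $q'=w'(p_{i+1})$ is close to $q$ and to $p_{i+1}$, so it is adjacent to both. Either $q'=p_i$, or $q,p_i,p_{i+1},q'$ is a cycle of length $4$. In both cases $q'\in G_0$, and its distance from $x$ is at most $i$. The claim is proved.

\smallskip
Define $t:L\to P$ to be $1$ on $w'(u^{-1}(0))$ and $2$ elsewhere. It is non-expansive, because distinct points of $L$ have distance at least $1$. The map $tw'$ takes values in $\{1,2\}$. It is $1$ where $u$ is $0$ and, by the claim, it is $2$ where $u$ is $3$. Hence $tw'\sim_1u$.
\end{proof}

\begin{theo}\label{negative}
For every uncountable regular $\lambda$ and every $0<\eps<\infty$, there is a class in $\Met_\infty$ which is closed under products, $\lambda$-directed colimits and $\lambda$-$\eps$-pure morphisms, but which is not defined by $\eps$-injectivity to any class of morphisms.
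\end{theo}
\begin{proof}
After rescaling all distances we may assume $\eps=1$. The class $\cl_0$ has the closure properties by Theorem \ref{span}. Let all its members be $1$-injective to $g:A\to B$. Given $u:A\to P$, take $w:A\to L$ from Lemma \ref{graph}. There is $v:B\to L$ with $vg\sim_1w$, and the lemma gives $t:L\to P$ with $tvg\sim_1u$. So $P$ is $1$-injective to $g$, although $P\notin\cl_0$.
\end{proof}

By \cite[4.8]{RT}, under the assumptions recalled in Remark \ref{bases}(3), a class closed under products, $\lambda$-directed colimits and $\lambda$-$(\eps,2\eps)$-pure morphisms is a $\lambda$-$\eps$-injectivity class.

\begin{coro}\label{optimal}
In this statement, $2\eps$ cannot be replaced by any smaller number.
\end{coro}
\begin{proof}
Again let $\eps=1$. Let $\ck$ be the full subcategory of $\Met_\infty$ of spaces with distances in $\N\cup\{\infty\}$. It is closed under limits and directed colimits, so it is locally $\lambda$-presentable (see \cite[1.46, 2.48]{AR}). Its $\lambda$-presentable objects, in either sense, are the spaces of cardinality $<\lambda$. The span defining $\cl_0$ and the space $L$ of Lemma \ref{graph} lie in $\ck$, so the proof of Theorem \ref{negative} applies to $\cl_0\cap\ck$. Distances between morphisms of $\ck$ lie in $\N\cup\{\infty\}$. Hence, for $c<2$, every $\lambda$-$(1,c)$-pure morphism of $\ck$ is $\lambda$-$1$-pure.
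\end{proof}

For Banach spaces the answer to the problem is different.

\begin{theo}\label{positive}
Let $\lambda$ be uncountable and $0<\eps<1$. For a class $\cl$ in $\Ban$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cl$ is a $\lambda$-$\eps$-injectivity class;
\item[(ii)] $\cl$ is closed under products, $\lambda$-directed colimits and $\lambda$-$\eps$-pure morphisms;
\item[(iii)] $\cl$ is a $\lambda$-injectivity class.
\end{enumerate}
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii) is part of Theorem \ref{span}.

(ii)$\Rightarrow$(iii): Every $\lambda$-pure morphism is $\lambda$-$\eps$-pure \cite[3.10]{RT}, so \cite[2.2]{RAB} applies.

(iii)$\Rightarrow$(i): We show that $K$ is injective to $g:A\to B$ if and only if it is $\eps$-injective to $(1-\eps)g$. If $u=tg$, then $\|u-(1-\eps)tg\|\le\eps$. For the converse we use successive approximation, as in the open mapping theorem. Starting from $u_0=u$, we find morphisms $t_n:B\to K$ and $u_{n+1}:A\to K$ with
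\[
u_n=(1-\eps)t_ng+\eps u_{n+1}.
\]
Then $t=\sum_{n\ge0}(1-\eps)\eps^nt_n$ has norm at most $1$, and $tg=u$.
\end{proof}

For $\eps\ge1$, every morphism of $\Ban$ $\eps$-factorizes through every morphism with the same domain. In that case (i) and (ii) both say that $\cl$ contains all Banach spaces.

\section{Approximate injectivity}
We return to an arbitrary regular cardinal $\lambda$ and an arbitrary $\lambda$-base $\ca$.

\begin{defi}
A \emph{quantitative $\lambda$-injectivity class} is a class of the form
\[
\{K\mid\Delta(K,g)\le\eps_g\text{ for all }g\in\mathcal F\},
\]
where $\mathcal F$ is a set of morphisms of $\ca$ and $\eps_g\in[0,\infty]$. If all $\eps_g$ can be taken to be $0$, it is an \emph{approximate $\lambda$-injectivity class}.
\end{defi}

\begin{lemma}\label{easy}
Every quantitative $\lambda$-injectivity class is closed under products, $\lambda$-directed colimits and metrically $\lambda$-pure morphisms.
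\end{lemma}
\begin{proof}
Let $g:A\to B$ be in $\ca$, and let $\Delta(K_i,g)\le\eps<\infty$ for all $i$. For $\eta>0$, all components of a morphism $u:A\to\prod K_i$ $(\eps+\eta)$-factorize through $g$, and hence so does $u$. If $u$ is a morphism from $A$ to a $\lambda$-directed colimit of the $K_i$, then $u\sim_\eta k_iu'$ for some $u'$, and $\delta(u,g)\le\eta+\delta(u',g)\le\eta+\eps$ by Lemma \ref{ineq}. Finally, if $K\to L$ is metrically $\lambda$-pure, then $\Delta(K,g)\le\Delta(L,g)$.
\end{proof}

\begin{theo}\label{hull}
For a class $\cs$ of objects and an object $K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta(K,g)\le\Delta(\cs,g)$ for every morphism $g$ of $\ca$;
\item[(ii)] there is a metrically $\lambda$-pure morphism from $K$ to a $\lambda$-directed colimit of products of objects of $\cs$.
\end{enumerate}
If $\ca$ is tight, they are also equivalent to:
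\begin{enumerate}
\item[(iii)] $K$ is approximately injective to every morphism of $\ca$ to which all objects of $\cs$ are approximately injective.
\end{enumerate}
\end{theo}
\begin{proof}
Lemma \ref{easy} gives (ii)$\Rightarrow$(i), and (i)$\Rightarrow$(iii) is trivial. For the other implications, fix $C\in\ca$. For each $f:C\to Q$ in $\ca$ and each rational $q$ with $0\le q<\Delta(\cs,f)$, choose a morphism $w$ from $C$ to an object of $\cs$ with $\delta(w,f)>q$. These are the components of a morphism $r_C:C\to L_C$ into a product of objects of $\cs$. By Lemmas \ref{ineq}(1) and \ref{easy},
\begin{equation}\label{universal}
\delta(r_C,f)=\Delta(\cs,f)\quad\text{for all $f:C\to Q$ in $\ca$.}
\end{equation}

(i)$\Rightarrow$(ii): Write $K$ as a $\lambda$-directed colimit of objects $K_i\in\ca$, and let $r:K\to M$ be given by Proposition \ref{reduced} for $r_i=r_{K_i}$. Then $M$ has the required form. Let $g:A\to B$ be in $\ca$, let $u:A\to K$, and suppose that $\delta(ru,g)<\eps<\infty$. It suffices to prove $\delta(u,g)\le\eps$.

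Let $0<\eta<\eps-\delta(ru,g)$. By (P1), there is $u':A\to K_i$ with $k_iu'\sim_\eta u$, and then $\delta(rk_iu',g)<\eps$. Proposition \ref{reduced} gives $j\ge i$ such that $a=k_{ij}u'$ satisfies $\delta(r_ja,g)<\eps$. By Lemma \ref{approx}, there is $f:K_j\to Q$ in $\ca$ with $\delta(r_j,f)<\eta$ and $\delta(fa,g)<\eps$. From (i) and \eqref{universal} we get
\[
\delta(k_j,f)\le\Delta(K,f)\le\Delta(\cs,f)=\delta(r_j,f)<\eta .
\]
Since $k_ja\sim_\eta u$, Lemma \ref{ineq} yields
\[
\delta(u,g)\le\eta+\delta(k_ja,g)\le\eta+\delta(k_j,f)+\delta(fa,g)<2\eta+\eps .
\]
Now let $\eta$ tend to $0$.

(iii)$\Rightarrow$(i), for $\ca$ tight: Let $g:A\to B$ be in $\ca$ and $\Delta(\cs,g)<\eps<\infty$. Then $\delta(r_A,g)<\eps$, so there is $f:A\to C$ in $\ca$ with $\delta(r_A,f)=0$ and $\delta(f,g)\le\eps$. By \eqref{universal} we have $\Delta(\cs,f)=0$, and hence $\Delta(K,f)=0$. For each $u:A\to K$ it follows that $\delta(u,g)\le\delta(u,f)+\delta(f,g)\le\eps$.
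\end{proof}

\begin{theo}\label{main}
Let $\lambda$ be any regular cardinal, and let $\ck$ be a $\Met_\infty$-enriched category with products, $\lambda$-directed colimits and a $\lambda$-base $\ca$.
\begin{enumerate}
\item The classes closed under products, $\lambda$-directed colimits and metrically $\lambda$-pure morphisms are exactly the quantitative $\lambda$-injectivity classes.
\item If $\ca$ is tight, these are exactly the approximate $\lambda$-injectivity classes, and the metrically $\lambda$-pure morphisms are the weakly $\lambda$-ap-pure ones.
\end{enumerate}
\end{theo}
\begin{proof}
One direction is Lemma \ref{easy}. Let $\cl$ have the closure properties. For $\cs=\cl$, condition (ii) of Theorem \ref{hull} says that $K\in\cl$. Condition (i) therefore presents $\cl$ as a quantitative $\lambda$-injectivity class. In the tight case, (iii) presents it as an approximate $\lambda$-injectivity class. The last assertion is Lemma \ref{compare}.
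\end{proof}

\begin{rem}
Strict bases are tight, so part (2) contains \cite[5.5]{RT}, by Remark \ref{bases}(3). It also shows that the assumptions of cocompleteness and of uncountability can both be removed from that theorem.
\end{rem}

\section{The countable case}
Now let $\lambda=\aleph_0$. The base relevant to Banach spaces is not strict, since only the zero space is finitely presentable in $\Ban_0$ (see \cite[Section 2]{AR2}).

Products in $\Ban$ are $\ell_\infty$-sums. A closed subspace $K$ of a Banach space $L$ is an \emph{ideal} if its annihilator is the kernel of a contractive projection on $L^*$. We use two results of Rosick\'y, whose proofs work for real as well as complex scalars. Finite-dimensional spaces are approximately $\aleph_0$-presentable \cite[3.1]{R}, and hence, up to isomorphism, they form an $\aleph_0$-base. The weakly $\aleph_0$-ap-pure morphisms for this base are the isometric embeddings onto ideals \cite[Section 4]{R}.

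\begin{theo}\label{banach}
A class of Banach spaces, closed under isometric isomorphisms, is closed under products, directed colimits and ideals if and only if it consists of all spaces approximately injective to some set of morphisms between finite-dimensional spaces. The least such class containing a class $\cs$ consists of the isometric copies of ideals in directed colimits of products of spaces from $\cs$.
\end{theo}
\begin{proof}
By Theorems \ref{main} and \ref{hull}, we only have to check tightness. Let $g:A\to B$ be a morphism of finite-dimensional spaces, and let $w:A\to L$ satisfy $\delta(w,g)<\eps$. Choose $v:B\to L$ with $vg\sim_\eps w$. The subspace $C=w(A)+v(B)$ of $L$ is finite-dimensional. The corestriction $f:A\to C$ of $w$ satisfies $\delta(w,f)=0$, and the corestriction of $v$ shows that $\delta(f,g)\le\eps$.
\end{proof}

More generally, tightness can be arranged in the presence of linear structure and cylinders. The proof uses rescaling, as does that of \cite[3.1]{R}.

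\begin{propo}\label{linear}
Suppose that each $\ck(A,B)$ is the closed unit ball of a normed space $[A,B]$, that composition is the restriction of a bilinear map, and that $\eps$-cylinders exist for $0<\eps<\infty$. Then every $\aleph_0$-base is contained in a tight one.
\end{propo}
\begin{proof}
We show that the $\eps$-cylinder $(C,f,h)$ of a morphism $g:A\to B$ between approximately $\aleph_0$-presentable objects is again approximately $\aleph_0$-presentable. One can then close the base under cylinders and apply Proposition \ref{suff}.

Give $[A,K]\oplus[B,K]$ the norm
\[
N(u,v)=\max\{\|u\|,\|v\|,\eps^{-1}\|u-vg\|\}.
\]
The linear map $c\mapsto(cf,ch)$ from $[C,K]$ to this space is a bijection of the unit balls, and hence an isometric isomorphism. Let $(k_i:K_i\to K)$ be a directed colimit. By homogeneity, (P2) for $A$ and $B$ gives
\[
N(k_iu,k_iv)=\inf_{j\ge i}N(k_{ij}u,k_{ij}v)
\]
for all $u\in[A,K_i]$ and $v\in[B,K_i]$, which implies (P2) for $C$. By (P1), the pairs $(k_iu,k_iv)$ are dense in $[A,K]\oplus[B,K]$. So each pair with $N\le1$ is a limit of such pairs with $N(k_iu,k_iv)<1$. For each of these, $N(k_{ij}u,k_{ij}v)<1$ for some $j$. This proves (P1) for $C$.
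\end{proof}

It is natural to hope that the second part of Theorem \ref{main} needs no tightness at all, at least in cocomplete categories. This is false, for each of the notions of purity in Lemma \ref{compare}.

\begin{theo}\label{nontight}
There is a category $\ce$ enriched over complete metric spaces, with products, such that
\begin{enumerate}
\item $\ce_0$ is locally $\aleph_1$-presentable;
\item the approximately $\aleph_0$-presentable objects form, up to isomorphism, an $\aleph_0$-base;
\item some class $\cl$ is closed under products, directed colimits and barely $\aleph_0$-$\eps$-pure morphisms for all $\eps<\infty$, but is not an approximate $\aleph_0$-injectivity class.
\end{enumerate}
\end{theo}
\begin{proof}
Fix a field $F$. An object $E$ of $\ce$ consists of vector spaces $V,U,Z$ and an exact sequence
\[
0\longrightarrow V^{\N}\longrightarrow U\xrightarrow{\ a\ }Z .
\]
We regard $V^\N$ as a subspace of $U$, and we write $V^{\ge n}$ for the space of sequences whose terms of index $<n$ vanish. A morphism $\varphi:E\to E'$ is a triple of linear maps $\varphi_V,\varphi_U,\varphi_Z$ such that $\varphi_U$ extends $\varphi_V^\N$ and $a'\varphi_U=\varphi_Za$. This is the category of models of a sketch with countable limits. Hence (1) holds (see \cite[1.52]{AR}), and limits are formed componentwise.

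Put $\|\varphi\|=\infty$ unless $\varphi_V=0$ and $\varphi_Z=0$. In the latter case $\varphi_U(U)\subseteq(V')^\N$, and we put
\[
\|\varphi\|=\inf\{2^{-n}\mid\varphi_U(U)\subseteq(V')^{\ge n}\}.
\]
Then $d(\varphi,\psi)=\|\varphi-\psi\|$ is an ultrametric. It is complete, because Cauchy sequences stabilize in each coordinate. Composition on either side does not increase $\|\cdot\|$, and products are conical.

\smallskip
\noindent\emph{Proof of} (2). For a directed diagram $(E_i)$, put $V=\colim V_i$ and $Z=\colim Z_i$, and let $U$ be the pushout of
\[
V^\N\longleftarrow\colim V_i^\N\longrightarrow\colim U_i .
\]
The sequence $0\to\colim V_i^\N\to\colim U_i\to Z$ is exact, and so is its pushout $0\to V^\N\to U\to Z$. The universal property of the pushout shows that this object is the colimit in $\ce_0$. The map $\colim V_i^\N\to V^\N/V^{\ge n}=V^n$ is surjective with kernel $\colim V_i^{\ge n}$. Therefore
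\begin{equation}\label{quot}
U/V^{\ge n}=\colim U_i/V_i^{\ge n}\quad\text{for all }n\ge0 .
\end{equation}

Consider the following three objects, given as triples $(V,U,Z)$:
\[
X=(0,F,F)\ \text{with }a=\id,\qquad Y=(F,F^\N,0),\qquad S=(0,0,F).
\]
We have $\ce(Y,E)=V$ and $\ce(S,E)=Z$, with all non-zero distances infinite. Further, $\ce(X,E)=U$, where the closed ball of radius $2^{-n}$ about $0$ is $V^{\ge n}$ and all other non-zero distances are infinite. By the description of colimits and \eqref{quot}, these objects are approximately $\aleph_0$-presentable. So are their finite direct sums, whose hom-spaces carry the maximum metric.

Call $E$ \emph{finite} if $V$ and $Z$ are finite-dimensional. Choosing complements, we can write any object as $(V,V^\N\oplus W,W\oplus W')$, with $a$ the evident map. So the finite objects are the finite direct sums of copies of $X,Y,S$. Passing to finite-dimensional subspaces of $V,W,W'$, we see that every object is a directed colimit of finite ones. If $E$ is approximately $\aleph_0$-presentable, then $\id_E$ has finite distance from a morphism that factorizes through a finite object. Hence $\id_V$ and $\id_Z$ have finite rank, and $E$ is finite. This proves (2).

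\smallskip
\noindent\emph{Proof of} (3). Let $\cl$ consist of the objects with $a=0$. It is closed under products and directed colimits. Let $p:E\to E'$ be barely $\aleph_0$-$\eps$-pure, with $\eps<\infty$. If $u:S\to E$ satisfies $pu=0$, then purity applied to $S\to0$ gives $\|u\|\le\eps$, and so $u=0$. Thus $p_Z$ is injective. Since $p_Za=a'p_U$, it follows that $E\in\cl$ whenever $E'\in\cl$.

We have $Y,S\in\cl$ and $X\notin\cl$. Let $g:A\to B$ be a morphism of finite objects to which $Y$ and $S$ are approximately injective. We finish by showing that $X$ is injective to $g$. Morphisms $A\to X$ correspond to linear functionals on $Z_A$, so we have to prove that $g_Z$ is injective. Suppose that $g_Z(z)=0$ with $z\ne0$.

If $z\notin a_A(U_A)$, there is $u:A\to S$ with $u_Z(z)\neq0$. This morphism has infinite distance from every $tg$, contrary to the assumption on $S$. Hence $z=a_A(x)$ for some $x\in U_A\setminus V_A^\N$, and $s=g_U(x)$ lies in $\ker a_B=V_B^\N$. For each $\sigma\in F^\N$ there is a linear map $h:U_A\to F^\N$ which vanishes on $V_A^\N$ and sends $x$ to $\sigma$. It defines a morphism $(0,h,0):A\to Y$. For each $n$, the assumption on $Y$ gives $t:B\to Y$ with $tg\sim_{2^{-n}}(0,h,0)$. Evaluating at $x$, we get $t_V(s_i)=\sigma_i$ for $i<n$. Thus the linear map
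\[
V_B^*\to F^n,\qquad \ell\mapsto(\ell(s_0),\dots,\ell(s_{n-1})),
\]
is surjective for every $n$. This is impossible, since $V_B$ is finite-dimensional.
\end{proof}

\begin{rem}
(1) The class $\cl$ above is defined by the single inequality $\Delta(E,X\to0)\le1$. So the non-zero bounds in Theorem \ref{main}(1) are really needed. We do not know whether they could be avoided if the category were also required to have all weighted colimits.

(2) Theorem \ref{main} does not apply to $\Met_\infty$ with the finite spaces in the role of $\ca$, and its conclusion fails there. Let $2_c$ consist of two points at distance $c$. Each $2_{1+1/n}$ is injective to $2_1\to1$, but the colimit $2_1$ of these spaces is not approximately injective to it.
\end{rem}

\end{document}
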